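\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\E{\mathbf{E}}
\def\P{\mathbf{P}}
\def\R{\mathbf{R}}
\def\1{\mathbf{1}}
\def\DC{\mathcal{D}}
\def\EC{\mathcal{E}}
\def\HC{\mathcal{H}}
\def\KC{\mathcal{K}}
\def\MC{\mathcal{M}}
\def\QC{\mathcal{Q}}
\def\YC{\mathcal{Y}}
\def\kk{\mathfrak{k}}
\def\ep{\varepsilon}
\def\ka{\varkappa}
\def\la{\lambda}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{The Gross--Pitaevskii law of large numbers for quantum filtering and control of dilute gases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Laws of large numbers for continuously observed quantum particles are known in the mean-field scaling, where each pair interacts weakly. We prove such a law in the three-dimensional Gross--Pitaevskii scaling, where the interaction $N^2V(Nx)$ is strong and creates pair correlations on the scale $1/N$. Given the records of all the detectors, the state of any fixed group of particles is close to a product of one-particle filters. These solve a McKean--Vlasov stochastic Schr\"odinger equation with the local potential $8\pi a\,\E|\psi(x)|^2$, where $a$ is the scattering length. The rate is algebraic, and it is uniform over bounded feedback laws based on each particle's own record. We treat homodyne and counting detection, inefficient detectors and mixed states. The particles may be hard spheres if the couplings to the detectors are local. For integrable potentials we also allow nonlocal couplings, which destroy the pair correlations.
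\end{abstract}

\section{Introduction}

A large system of weakly interacting quantum particles is described by the Hartree equation. Kolokoltsov \cite{KolLLN,KolMFG} extended this law of large numbers to particles that are continuously observed and controlled, and based the theory of quantum mean-field games on it. Bounded interaction potentials on $\R^3$ were later treated by de Bouard, Guo and H\'erouard \cite{BGH}, see also the survey \cite{KolSurvey}. Guo \cite{Guo} treated mixed states and inefficient detection in finite dimension. Entropy estimates for the averaged Lindblad evolution are given in \cite{AC,GLW}. All these results concern the mean-field scaling $N^{-1}V$.

The collisions in a cold dilute gas are rare and strong. The scaling that describes them is the Gross--Pitaevskii (GP) scaling $N^2V(Nx)$. The effective coupling constant is then $8\pi a$, where $a$ is the scattering length of $V$, rather than $\int V$. This constant is produced by pair correlations which persist in the limit. For closed systems the GP equation was derived by Erd\H os, Schlein and Yau \cite{ESY}. Further proofs and rates are in \cite{Pickl,BOS,BS,BK}, and internal degrees of freedom are included in \cite{MO}. We know of no such derivation for an observed system, or for its Lindblad average.

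This paper gives one. For a single homodyne channel with coupling operator $L$, the limiting equation for the conditional state $\gamma_t$ of one particle is
\[
d\gamma_t=-i[-\Delta+u_t+8\pi a\rho_t,\gamma_t]\,dt
+\bigl(L\gamma_tL^*-\tfrac12\{L^*L,\gamma_t\}\bigr)\,dt
\]
\begin{equation}\label{eqintro}
+\bigl(L\gamma_t+\gamma_tL^*-\gamma_t\tr((L+L^*)\gamma_t)\bigr)\,dB_t,
\qquad \rho_t(x)=\E\,\gamma_t(x,x),
\end{equation}
where $u_t$ is the control Hamiltonian and $B_t$ is the innovation process. We show that the exact conditional marginals converge to products of such filters. For product initial data the error in trace norm is $O(N^{-1/8})$. Counting detection is covered by the same proof. The jump operators need not be unitary, as they had to be in \cite{KolLLN}.

Observation raises two difficulties that are absent for closed systems. First, each particle follows its own random orbital. Thus there is no common condensate wave function, and the conditional state is not symmetric. Second, a nonlocal measurement erases the correlations between the measured particle and its neighbours. The energy balance then involves $\int V$, although the coupling constant in the limit is still $8\pi a$.

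We compare the $N$-particle vector with the tensor product of a one-particle vector and the \emph{exact} evolution of the other $N-1$ particles. Both are driven by the same records through the linear filtering equation. The measurement terms then cancel, and the two factors are independent. The error is controlled by a modulated energy and by the density fluctuations of the smaller system, which gives a recursion in the number of particles. Nonlocal couplings are first replaced by ``dressed'' ones that respect the pair correlations, and we show that this changes the whole $N$-particle vector little in norm.

Several ingredients come from earlier work. Removing one particle is the idea of the cavity method \cite{MPV}. Modulated energies were developed in \cite{Brenier}, and Pickl \cite{Pickl} combined energy estimates with the scattering solution to derive the GP equation. Our test functions are of Jastrow type, cf.\ \cite{Dyson,LSSY}, and we use them as oscillating test functions are used for perforated domains \cite{CM}. Initial data are approximated in norm by better prepared ones in \cite{ESY}. Purification, and the stability of the linear filtering equation with respect to its initial state, are used in \cite{Guo}.

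Section \ref{secmodel} describes the model. Section \ref{secmain} contains the main theorem and its proof. The well-posedness of the limiting equation is proved, independently, in Section \ref{secwp}. Section \ref{secfilter} gives the consequences for conditional states and for control. Two technical lemmas are proved in the appendices.

\section{Continuous observation of a dilute gas}\label{secmodel}

The one-particle space is $L^2(\R^3;\kk)$, where $\kk$ is a separable Hilbert space of internal states. Scalar products $(\cdot,\cdot)$ are antilinear in the first argument, and $|\cdot|$ is the pointwise norm. A subscript $j$ on an operator means that it acts on particle $j$.

Let $V:\R^3\to[0,\infty]$ be measurable and radial, and let it vanish outside a ball. Its scattering solution $f_0$ is the minimiser of $\int(2|\nabla f_0|^2+Vf_0^2)$ among functions with $1-f_0\in\dot H^1(\R^3)$. It is radial and subharmonic, $0\le f_0\le1$, and $f_0=1-a/|x|$ outside that ball, see \cite[Appendix C]{LSSY}. This defines the scattering length $a$. We put
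\[
g=8\pi a,\qquad V_N(x)=N^2V(Nx).
\]
For $n\le N$ particles consider the closed form
\[
q_n(\Psi)=\sum_{j=1}^n\|\nabla_j\Psi\|^2+\sum_{j<k\le n}\int V_N(x_j-x_k)|\Psi|^2 .
\]
Its domain $\QC_n$ consists of the functions in $H^1(\R^{3n};\kk^{\otimes n})$ on which it is finite. It defines a self-adjoint operator $H_n$ in the $L^2$-closure $\HC_n$ of $\QC_n$. If $V$ is integrable, then $\HC_n$ is the whole of $L^2$.

We call a one-particle operator \emph{local} if it is the multiplication by a smooth function from $\R^3$ to the bounded operators in $\kk$, bounded with all its derivatives. We call it \emph{smoothing} if it maps $H^{-5}$ boundedly to $H^5$. An operator is \emph{admissible} if it is a sum $O=o+S$ of a local and a smoothing operator. This decomposition is unique, and admissible operators form a $*$-algebra. Local operators describe imaging, photon recoil and transitions between internal states. Smoothing operators include transitions between smooth modes and bounded, compactly supported functions of momentum.

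Fix admissible coupling operators $L_1,\dots,L_r$ and admissible self-adjoint operators $\hat H_1,\dots,\hat H_{r'}$. We assume throughout that
\begin{equation}\label{eqhyp}
\text{either all these operators are local, or } V\in L^1(\R^3).
\end{equation}

As in \cite{KolLLN}, each particle has its own detectors. The record of particle $j$ is $M^j=(M^{j,1},\dots,M^{j,r})$. Under a reference probability $\P$, with expectation $\E$, all the $M^{j,c}$ are independent. They are standard Brownian motions if $c$ is a homodyne channel, and compensated Poisson processes of unit rate if $c$ is a counting channel.

A \emph{feedback law} is a predictable functional $v_t$ of one record with values in $[-1,1]^{r'}$. No continuity is required. Each particle applies the same law to its own record. Put
\[
u_t=\sum_iv^i_t\hat H_i,\qquad K=-iu_t-\frac12\sum_cL_c^*L_c,
\]
so that
\begin{equation}\label{eqKL}
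K+K^*+\sum_cL_c^*L_c=0 .
\end{equation}
Fixed external potentials are included by keeping some of the $v^i$ constant. The linear Belavkin equation \cite{Bel,BH} for the gas is
\begin{equation}\label{eqN}
d\Psi_t=-iH_N\Psi_t\,dt+\sum_{j=1}^NK_j\Psi_t\,dt+\sum_{j=1}^N\sum_cL_{c,j}\Psi_{t-}\,dM^{j,c}_t .
\end{equation}
Apart from $H_N$ its coefficients are bounded. It therefore has a unique mild solution in $\HC_N$, and in any invariant space such as $\QC_N$ on which these coefficients are bounded, see \cite{PZ}. By \eqref{eqKL}, $\|\Psi_t\|^2$ is a martingale. In particular,
\begin{equation}\label{eqiso}
\E\|\Psi_t-\Psi'_t\|^2=\|\Psi_0-\Psi'_0\|^2
\end{equation}
for any two solutions. If $\|\Psi_0\|=1$, the physical law of the records up to time $T$ is $\P_N=\|\Psi_T\|^2\P$. The conditional state is $\Psi_t/\|\Psi_t\|$, and under $\P_N$ it solves the nonlinear filtering equation.

\begin{remark}
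The linear equation for counting with jump operator $\Theta$ contains the terms
$-\frac12(\Theta^*\Theta-1)\Psi\,dt+(\Theta-1)\Psi\,(dM+dt)$.
These have the form \eqref{eqN}, with $L=\Theta-1$ and with $\frac i2(\Theta-\Theta^*)$ added to $u_t$. So every admissible jump operator is allowed, subject to \eqref{eqhyp}.
\end{remark}

\section{The limiting equation and the main theorem}\label{secmain}

The linear form of the limiting equation is
\begin{equation}\label{eqlim}
\begin{gathered}
d\chi_t=-ih_t\chi_t\,dt+K\chi_t\,dt+\sum_cL_c\chi_{t-}\,dM^c_t,\qquad\chi_0=\phi,\\
h_t=-\Delta+g\rho_t,\qquad\rho_t(x)=\E|\chi_t(x)|^2 .
\end{gathered}
\end{equation}
Under the law $\|\chi_T\|^2\P$, the vector $\chi_t/\|\chi_t\|$ is a Belavkin filter with mean density $\rho_t$. For one homodyne channel its projector solves \eqref{eqintro}. Let $\chi^j$ be the solution driven by $M^j$. The limiting energy is
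\[
\EC_t=\E\|\nabla\chi_t\|^2+\frac g2\int\rho_t^2 .
\]

\begin{theorem}\label{thmain}
Assume \eqref{eqhyp}. Let $\phi\in H^5(\R^3;\kk)$ with $\|\phi\|=1$, and fix $T>0$ and an integer $m\ge1$. Let $\Psi_t$ solve \eqref{eqN} with $N>m$ and $\|\Psi_0\|=1$, and define $\delta$ in either of the following ways.

(a) If $\Psi_0\in\QC_N$ is symmetric, and $p_1$ is the projector of the first particle onto $\phi$, put
\[
\alpha=1-\|p_1\Psi_0\|^2,\qquad
\delta=\sqrt\alpha+\bigl(N^{-1}q_N(\Psi_0)-\EC_0\bigr)_+ .
\]

(b) For an arbitrary $\Psi_0\in\HC_N$, put $\delta=\|\Psi_0-\phi^{\otimes N}\|^2$.

Then there is a random vector $G_t$ of the particles $m+1,\dots,N$, which depends only on their records up to time $t$ and has $\E\|G_t\|^2\le1$, such that
\begin{equation}\label{eqmain}
\sup_{t\le T}\E\|\Psi_t-\chi^1_t\otimes\dots\otimes\chi^m_t\otimes G_t\|^2\le C(\delta+N^{-1/4}).
\end{equation}
The constant $C$ does not depend on $N$, on $\Psi_0$ or on the feedback law.
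\end{theorem}

Case (a) contains the usual hypotheses for the GP limit, namely condensation and convergence of the energy. Case (b) needs no assumption on the energy. For integrable $V$ it includes $\Psi_0=\phi^{\otimes N}$, with $\delta=0$.

The rest of this section is the proof. We may assume that $N$ is large and $\delta\le1$. Put
\begin{equation}\label{eqscales}
\ell=N^{-3/4},\qquad\eta=N^{-1/4}=(N\ell)^{-1}=N^{1/2}\ell=N\ell^{5/3}.
\end{equation}
Note that $\ell^{1/2}\le\eta$. Constants in $C$ and $O(\cdot)$ are uniform in $N$, $n$, $t\le T$, $v$ and $\Psi_0$. We write $\langle\cdot,\cdot\rangle=\E(\cdot,\cdot)$. For a one-particle operator $A$ put
\[
\DC(A)=K^*A+AK+\sum_cL_c^*AL_c .
\]
By \eqref{eqKL}, the second order part of $\DC(-\Delta)$ cancels, so $\DC(-\Delta)$ is bounded from $H^1$ to $L^2$. For a real function $w$, the local part of $\DC(w)$ cancels. Hence $\DC(w)$ is a finite sum of operators $O^*wS$ and their adjoints, with $O$ admissible and $S$ smoothing. We write $\|\cdot\|_{-1}$ for the norm of $H^{-1}(\R^3)$ and often use the product estimate
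\begin{equation}\label{eqprod}
|(\psi,w\zeta)|\le C\|w\|_{-1}\|\psi\|_{H^1}\|\zeta\|_{H^3}.
\end{equation}
From Theorem \ref{thwp} below we take the bound
$\E\|\chi_t\|_{H^5}^2+\|\rho_t\|_{H^3}+\|\dot\rho_t\|_{H^3}\le C$
and the identities \eqref{eqrho} and \eqref{eqenergy}.

\subsection{Pair correlations}

Take a smooth $\theta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Define
\[
f(x)=1-(1-f_0(Nx))\,\theta(|x|/\ell),\qquad
U(x)=\frac{\theta''(|x|/\ell)}{4\pi\ell^2|x|}.
\]
Then $\int U=1$, $|U|\le C\ell^{-3}\1_{|x|\le\ell}$ and $\|U\|_{-1}^2\le C/\ell$. We check in Appendix A that
\begin{equation}\label{eqf}
\begin{gathered}
\|1-f\|_{L^1}\le C\ell^2/N,\qquad\|\nabla f\|_{L^1}\le C\ell/N,\\
\|1-f\|_{L^2}+\|\nabla f\|_{L^{6/5}}\le C\ell^{1/2}/N,\\
\int\bigl(|\nabla f|^2+\tfrac12V_Nf^2\bigr)=\frac g{2N}(1+O(\eta)).
\end{gathered}
\end{equation}

Consider $n\le N$ particles and single out the first. Write $x=x_1$ and $y=(x_2,\dots,x_n)$. One-particle operators without a particle index act on $x$. For $k\ge2$ let $f_k$, $\nabla f_k$, $U_k$ and $V_k$ be the values of $f$, $\nabla f$, $U$ and $V_N$ at $x-x_k$. Put
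\[
F=\prod_{k\ge2}f_k,\qquad\mu=\frac1N\sum_{k\ge2}U_k,\qquad
Q(\Psi)=\|\nabla_x\Psi\|^2+\frac12\sum_{k\ge2}\int V_k|\Psi|^2 .
\]
Thus $Q$ is the first particle's share of the energy $q=q_n$. Let $q'$ be the form $q_{n-1}$ in the variables $y$, integrated over $x$. The same letters denote the associated sesquilinear forms. Since $0\le1-F\le\min(1,\sum_k(1-f_k))$, we have, for every $y$,
\begin{equation}\label{eqF}
\|1-F\|_{L^p(dx)}\le C\ell^{2/p},\qquad1\le p<\infty .
\end{equation}

Let $d_k$ be the number of particles other than $k$ within distance $\ell$ of $x_k$. We use two norms:
\begin{align*}
\|\Psi\|_\flat^2&=\|\Psi\|^2+Q(\Psi)+\frac1Nq'(\Psi)
+\sum_{k\ge2}\int_{|x-x_k|\le\ell}\frac{|\nabla_k\Psi|^2}{d_k},\\
\|\Phi\|_\sharp^2&=\|(1-\Delta_x)^{3/2}\Phi\|^2+\frac1Nq'\bigl((1-\Delta_x)^{3/2}\Phi\bigr).
\end{align*}
Call a random $\Psi$ \emph{exchangeable} if its law is invariant under permutations of the particles. In that case, interchanging $1$ and $k$ shows that the last sum in $\|\Psi\|_\flat^2$ has mean at most $\E\|\nabla_x\Psi\|^2$. Also $\E q(\Psi)=n\E Q(\Psi)$. Hence
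\begin{equation}\label{eqexch}
\E\|\Psi\|_\flat^2\le\E\|\Psi\|^2+3\E Q(\Psi).
\end{equation}

The scattering length enters through the following lemma, proved in Appendix A.

\begin{lemma}\label{lemscat}
(i) We have $\|F\Phi\|_\flat\le C\|\Phi\|_\sharp$. For a smoothing $S$ we have $\|S\Psi\|_\sharp+\|SF\Psi\|_\sharp\le C\|\Psi\|_\flat$. Local operators are bounded in both norms.

(ii) With errors bounded by $C\eta\|\Psi\|_\flat\|\Phi\|_\sharp$,
\begin{align}
Q(\Psi,F\Phi)&\approx(\Psi,(-\Delta+\tfrac g2\mu)\Phi),\label{eqscat1}\\
q(\Psi,F\Phi)-q'(F\Psi,\Phi)&\approx(\Psi,(-\Delta+g\mu)\Phi).\label{eqscat2}
\end{align}

(iii) $\int(1-F)(1+|\mu|)\,|\Phi|\,|\Phi'|\le C\eta\|\Phi\|_\sharp\|\Phi'\|_\sharp$.
\end{lemma}

\subsection{The dressed evolution}

For an admissible $O=o+S$ define, in the $n$-particle system,
\[
\tilde O_j=o_j+F_jS_jF_j,\qquad F_j=\prod_{k\ne j}f(x_j-x_k).
\]
These operators are bounded on $\QC_n$ by Lemma \ref{lemscat}(i). The dressed equation is
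\begin{equation}\label{eqdress}
dX_t=-iH_nX_t\,dt+\sum_{j=1}^n\tilde K_jX_t\,dt+\sum_{j=1}^n\sum_c\tilde L_{c,j}X_{t-}\,dM^{j,c}_t .
\end{equation}
For local operators and $n=N$ it coincides with \eqref{eqN}. Write $K=o_0+S_0$ and $L_c=o_c+S_c$. A smoothing operator satisfies $\|wS\|+\|Sw\|\le C\|w\|_{L^2}$. Thus \eqref{eqKL} and \eqref{eqF} give
\begin{equation}\label{eqdefect}
\begin{gathered}
\|\tilde O-O\|\le C\ell,\\
-C\ell^2\le\tilde K+\tilde K^*+\sum_c\tilde L_c^*\tilde L_c=-\sum_cFS_c^*(1-F^2)S_cF\le0 .
\end{gathered}
\end{equation}
In particular $\E\|X_t\|^2$ is nonincreasing, and its relative loss on $[0,T]$ is $O(N\ell^2)=O(\eta^2)$. The next lemma is proved in Appendix B.

\begin{lemma}\label{lemdress}
Let $N/2\le n\le N$. Let $X$ solve \eqref{eqdress} with a symmetric $X_0\in\QC_n$ such that $\|X_0\|\le1$ and $q_n(X_0)\le CN$. Then $X_t$ is exchangeable and, for $t\le T$:

(i) $\E\|X\|_\flat^2+\E\int\|\mu\|_{-1}^2|X|^2\le C$, where the norm of $\mu$ is taken in $x$;

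(ii) $\frac d{dt}\E Q(X)=\langle X,\DC(-\Delta+g\mu)X\rangle+O(\eta)$;

(iii) if $n=N$ and $\Psi$ solves \eqref{eqN} with $\Psi_0=X_0$, then $\E\|\Psi_t-X_t\|^2\le C\eta$.
\end{lemma}

\subsection{Removing one particle}

We first treat case (a), allowing $\|\Psi_0\|\le1$. For $N/2\le n\le N$ let $X^n_0$ be obtained from $\Psi_0$ by taking the scalar product with $\phi$ in $N-n$ variables. Let $X^n$ be the corresponding solution of \eqref{eqdress}. Then $q_n(X_0^n)\le q_N(\Psi_0)$, so Lemma \ref{lemdress} applies. Also $\|X^n_0\|^2\ge1-(N-n+1)\alpha$. The density fluctuations are measured by
\[
D_n=\E\int\Bigl\|\frac1N\sum_{k=1}^nU(\cdot-x_k)-\rho_t\Bigr\|_{-1}^2|X^n_t|^2 .
\]
By Lemma \ref{lemdress}(i), $D_n\le C$.

Fix $n$ with $n-1\ge N/2$. Write $X=X^n$ and $\chi=\chi^1$, and let $G$ be the copy of $X^{n-1}$ on the particles $2,\dots,n$. The processes $\chi$ and $G$ are \emph{independent}. Put
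\[
\Pi=\chi\otimes G,\qquad R=X-\Pi,\qquad\tilde R=X-F\Pi,\qquad Z=\mu-\rho,
\]
\[
\ep_n=\E\|R\|^2,\qquad\la_n=\E Q(\tilde R),\qquad\ka_n=(N-n+1)(\delta+\eta).
\]
We drop the index $n$ on $\ep$, $\la$ and $\ka$ until the end of the proof. The facts above give
\begin{equation}\label{eqinit}
\begin{gathered}
\E\|X\|^2=1+O(\ka),\qquad\E\|G\|^2=1+O(\ka),\\
\|R_0\|^2\le\alpha,\qquad Q(X_0)\le\EC_0+C\ka .
\end{gathered}
\end{equation}
Moreover, by the definition of $D_n$, by \eqref{eqF} and by independence,
\begin{equation}\label{eqbasic}
\begin{gathered}
\E\int\|Z\|_{-1}^2|G|^2dy=D_{n-1},\qquad\E\int\|Z\|_{-1}^2|X|^2\le2D_n+C\eta,\\
\E\|R-\tilde R\|^2\le C\ell^2,\qquad
\E\bigl(\|\tilde R\|^2+\|\nabla_x\tilde R\|^2\bigr)\le C(\ep+\la+\ell^2).
\end{gathered}
\end{equation}
Put
\[
\Xi=\ep+\la+D_n+D_{n-1}+\ka,\qquad\bar Z(x)=\E\int Z(x,y)|G(y)|^2dy .
\]
Below, $\xi$ stands for either $\chi$ or $h\chi$. In both cases $\E\|\xi\otimes G\|_\sharp^2\le C$.

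\begin{lemma}\label{lemquad}
We have
\begin{align}
|\langle R,Z\,\xi\otimes G\rangle|&\le C\sqrt{(\ep+\la)D_{n-1}}+C\eta,\label{eqq1}\\
\langle R,\DC(h)R\rangle&=O(\Xi),\label{eqq2}\\
\langle X,\DC(Z)X\rangle&=\langle\Pi,\DC(Z)\Pi\rangle+O(\Xi).\label{eqq3}
\end{align}
For a deterministic real function $w$ with $\|w\|_{H^3}\le C$,
\begin{equation}\label{eqq4}
\int w\bar Z=2\re\langle R,w\Pi\rangle+O(\ep+D_{n-1}+\ka).
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{eqq1}, write $R=\tilde R-(1-F)\Pi$. The first part is estimated by \eqref{eqprod} for fixed $y$, followed by the Cauchy--Schwarz inequality, independence and \eqref{eqbasic}. The second part contributes $O(\eta)$ by Lemma \ref{lemscat}(iii).

The operator $\DC(h)$ is symmetric and bounded from $H^1$ to $L^2$. Both $R$ and $\tilde R$ are bounded in mean square in $H^1(dx)$. Hence replacing $R$ by $\tilde R$ in \eqref{eqq2} costs $O(\ell)$, and \eqref{eqbasic} gives the claim.

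For \eqref{eqq3} it suffices to consider one term $O^*ZS$ of $\DC(Z)$. We have
\[
\langle OX,ZSX\rangle-\langle O\Pi,ZS\Pi\rangle
=\langle O\tilde R,ZSX\rangle+\langle O\Pi,ZSR\rangle-\langle O(1-F)\Pi,ZSX\rangle .
\]
The first two terms on the right are $O(\Xi)$ by \eqref{eqprod} and \eqref{eqbasic}. In the last one, the local part of $O$ contributes $O(\eta)$ by Lemma \ref{lemscat}(i) and (iii). Its smoothing part contributes $O(\ell)$ by \eqref{eqprod} and \eqref{eqbasic}.

For \eqref{eqq4}, let $\Lambda(y)=\int wZ\,dx$. Then $|\Lambda|\le C$ and $|\Lambda|\le C\|Z\|_{-1}$. Since $\E\|\chi\|^2=1$,
\[
\int w\bar Z=\langle\Pi,\Lambda\Pi\rangle
=\langle X,\Lambda X\rangle-2\re\langle R,\Lambda\Pi\rangle-\langle R,\Lambda R\rangle
=\langle X,\Lambda X\rangle+O(\ep+D_{n-1}).
\]
Exchangeability, \eqref{eqinit} and $\|U*w-w\|_\infty\le C\ell$ give
\[
\langle X,\Lambda X\rangle=\langle X,wX\rangle-\int w\rho+O(\ka)
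=2\re\langle R,w\Pi\rangle+O(\ep+\ka).\qedhere
\]
\end{proof}

The next lemma is the basic dynamical identity.

\begin{lemma}\label{lemduh}
Let $\beta=0$ if $\xi=\chi$, and $\beta=(g\dot\rho+\DC(h))\chi$ if $\xi=h\chi$. Then
\[
\langle X,\xi\otimes G\rangle\Big|_0^t
=\int_0^t\bigl[ig\langle X,Z\,\xi\otimes G\rangle+\langle X,\beta\otimes G\rangle\bigr]ds+O(\eta).
\]
\end{lemma}

\begin{proof}
In both cases $d\xi=(-ih\xi+A)\,dt+\sum_cB_c\,dM^{1,c}$, and $h\xi$, $A$, $B_c$ are bounded in mean square in $H^1$. For $\xi=\chi$ we have $A=K\chi$ and $B_c=L_c\chi$. For $\xi=h\chi$ we have $A=hK\chi+g\dot\rho\chi$ and $B_c=hL_c\chi$. Thus
\[
A+K^*\xi+\sum_cL_c^*B_c=\beta .
\]
By \eqref{eqF},
\begin{equation}\label{eqdropF}
\|(1-F)\zeta\|_{L^2(dx)}\le C\ell^{2/3}\|\zeta\|_{H^1}.
\end{equation}
So it suffices to compute the change of $\langle X,F\Phi\rangle$, where $\Phi=\xi\otimes G$.

We apply It\^o's product rule. To justify it, replace $X$ and $G$ by $(1+\sigma H_n)^{-1}X$ and $(1+\sigma H_{n-1})^{-1}G$, which are square integrable semimartingales, and let $\sigma\to0$. All the terms are continuous in the form norms, by Lemma \ref{lemscat}(i). The drift has three parts.

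The Hamiltonians $H_n$ and $H_{n-1}$ contribute
\[
i\,\E\bigl[q(X,F\Phi)-q'(FX,\Phi)\bigr]=i\langle X,(-\Delta+g\mu)\Phi\rangle+O(\eta),
\]
by \eqref{eqscat2} and Lemma \ref{lemdress}(i).

The remaining terms of the first particle contribute
\[
\langle\tilde KX,F\Phi\rangle+\langle X,F(-ih\xi+A)\otimes G\rangle
+\sum_c\langle\tilde L_cX,FB_c\otimes G\rangle .
\]
By \eqref{eqdefect} and \eqref{eqdropF}, this equals $\langle X,(-ih\xi+\beta)\otimes G\rangle+O(\eta)$.

Finally, let $k\ge2$, and let primes mark the dressed operators of the system $G$. Particle $k$ contributes the matrix element between $X$ and $\Phi$ of
\begin{equation}\label{eqothers}
\tilde K_k^*F+F\tilde K_k'+\sum_c\tilde L_{c,k}^*F\tilde L'_{c,k}.
\end{equation}
The two dressings differ only by the factor $f_k$, which is also the only factor of $F$ that depends on $x_k$. Hence
\[
\|\tilde O_k-\tilde O_k'\|+\|[F,\tilde O'_k]\|\le C\|1-f\|_{L^2}\le C\ell^{1/2}/N .
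\]
By \eqref{eqdefect} for the system $G$, the norm of \eqref{eqothers} is $O(\ell^2+\ell^{1/2}/N)$. The sum over $k$ is $O(\eta)$. Adding the three parts proves the lemma.
\end{proof}

Take $\xi=\chi$. Since $\langle\Pi,Z\Pi\rangle$ is real and the mean square norms of $X$ and $G$ do not increase, Lemma \ref{lemduh} and \eqref{eqq1} give
\begin{equation}\label{eqeps}
\ep(t)\le\alpha+C\eta+2g\int_0^t\im\langle R,Z\Pi\rangle\,ds\le C\ka+C\int_0^t\Xi\,ds .
\end{equation}

\subsection{The modulated energy}

Define
\[
I=2\re\langle R,h\Pi\rangle,\qquad\MC_n=\E Q(X)-\EC_t-I .
\]

\begin{lemma}\label{lemmod}
We have
\begin{align}
\MC_n(t)&\le C\ka+C\int_0^t\Xi\,ds,\label{eqM}\\
\la&\le2(\MC_n)_++C_1(\ep+D_{n-1}+\ka).\label{eqcoerc}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eqinit}, $\MC_n(0)\le C\ka$. Write $-\Delta+g\mu=h+gZ$. Lemma \ref{lemdress}(ii), together with \eqref{eqenergy}, \eqref{eqq2} and \eqref{eqq3}, gives
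\begin{equation}\label{eqde}
\frac d{dt}\bigl(\E Q(X)-\EC_t\bigr)
=2\re\langle R,\DC(h)\Pi\rangle+g\langle\Pi,\DC(Z)\Pi\rangle+O(\Xi).
\end{equation}
Next, $I=2\re\langle X,h\Pi\rangle-2\E(\chi,h\chi)+O(\ka)$. Lemma \ref{lemduh} with $\xi=h\chi$, together with \eqref{eqenergy} and \eqref{eqq1}, gives
\[
I\Big|_0^t=\int_0^t\bigl[2\re\langle R,(g\dot\rho+\DC(h))\Pi\rangle
-2g\im\langle\Pi,Zh\Pi\rangle+O(\Xi)\bigr]ds+O(\ka).
\]
Subtract this from the integral of \eqref{eqde}. The terms with $\DC(h)$ cancel. By independence, and by \eqref{eqrho} with $w=Z(\cdot,y)$,
\[
\langle\Pi,\DC(Z)\Pi\rangle+2\im\langle\Pi,Zh\Pi\rangle=\int\dot\rho\,\bar Z .
\]
The remaining integrand is therefore $g\int\dot\rho\bar Z-2g\re\langle R,\dot\rho\,\Pi\rangle+O(\Xi)$. It is $O(\Xi)$ by \eqref{eqq4} with $w=\dot\rho$. This proves \eqref{eqM}.

For \eqref{eqcoerc}, put $h'=-\Delta+\frac g2\mu$ and expand $Q(X-F\Pi)$. We apply \eqref{eqscat1} with $\Psi=X$ and with $\Psi=F\Pi$. In the second case we remove the remaining factor $F$ by \eqref{eqF} and Lemma \ref{lemscat}(iii). The result is
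\[
\la=\E Q(X)-2\re\langle R,h'\Pi\rangle-\langle\Pi,h'\Pi\rangle+O(\eta).
\]
By \eqref{eqq4} with $w=\rho$,
\[
\langle\Pi,h'\Pi\rangle=\EC_t+\frac g2\int\rho\bar Z+O(\ka)
=\EC_t+g\re\langle R,\rho\Pi\rangle+O(\ep+D_{n-1}+\ka).
\]
Since $h'+\frac g2\rho=h+\frac g2Z$, we obtain
\[
\la=\MC_n-g\re\langle R,Z\Pi\rangle+O(\ep+D_{n-1}+\ka).
\]
Now use \eqref{eqq1} and absorb $\la/2$ into the left side.
\end{proof}

To close the estimates we must bound $D_n$, with small coefficients in front of $\la$ and $D_{n-1}$.

\begin{lemma}\label{lemD}
For every $\sigma>0$ we have $D_n\le\sigma(\la+D_{n-1})+C_\sigma(\ep+\ka)$.
\end{lemma}

\begin{proof}
Put $w(x,y)=(U(\cdot-x)-\rho,\,Z(\cdot,y))_{-1}$. Expand one of the two factors in the squared norm that defines $D_n$, and use exchangeability. The diagonal term is $O(N^{-1}\|U\|_{-1}^2)=O(\eta)$. The $N-n$ missing particles contribute $O((N-n)/N)$. Hence
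\[
D_n=\frac nN\langle X,wX\rangle+O(\ka).
\]
By independence,
\[
\langle\Pi,w\Pi\rangle=\E\int(U*\rho-\rho,Z)_{-1}|G|^2dy=O(\ell).
\]
For fixed $y$, the function $w$ is the sum of $U*(1-\Delta)^{-1}Z$ and a constant. The $L^6$ norm of the former and the modulus of the latter are at most $C\|Z\|_{-1}$. By H\"older's inequality and \eqref{eqbasic},
\[
\langle X,wX\rangle-\langle\Pi,w\Pi\rangle=\re\langle R,w(X+\Pi)\rangle
\le C\tau\,(D_n+D_{n-1}+\eta)^{1/2},
\]
where
\[
\tau^2=\E\int\bigl(\|R(\cdot,y)\|_{L^2}^2+\|R(\cdot,y)\|_{L^3}^2\bigr)dy .
\]
Apply the inequality $\|\psi\|_{L^3}^2\le C\|\psi\|\,\|\nabla\psi\|$ to $\tilde R$, and \eqref{eqF} to $(1-F)\Pi$. This gives
\[
\tau^2\le C\bigl(\ep+\ell^{4/3}+\sqrt{(\ep+\ell^2)\la}\bigr).
\]
Two applications of Young's inequality finish the proof.
\end{proof}

\subsection{End of the proof of Theorem \ref{thmain}}

Put $W_n=\ep_n+(\MC_n)_+$. Choose $\sigma$ in Lemma \ref{lemD} so that $\sigma(1+C_1)\le1/4$. Then \eqref{eqeps} and Lemmas \ref{lemmod} and \ref{lemD} give
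\[
D_n\le\tfrac14D_{n-1}+C(W_n+\ka_n),\qquad
W_n(t)\le C\ka_n+C\int_0^t(W_n+D_n+D_{n-1})\,ds .
\]
Let $n_0=\lceil N/2\rceil$ and
\[
W=\max_{n_0<n\le N}2^{n-N}W_n,\qquad D=\max_{n_0\le n\le N}2^{n-N}D_n .
\]
We have $2^{n-N}\ka_n\le\delta+\eta$, $2^{n-N}D_{n-1}\le2D$ and $2^{n_0-N}D_{n_0}\le C\eta$. The first inequality thus gives $D\le\frac12D+C(W+\delta+\eta)$. The second then becomes
\[
W(t)\le C(\delta+\eta)+C\int_0^tW\,ds .
\]
By Gronwall's lemma, $\ep_n\le C2^{N-n}(\delta+\eta)$. Remove the first $m$ particles one at a time. By independence and the triangle inequality,
\[
\E\|X^N-\chi^1\otimes\dots\otimes\chi^m\otimes X^{N-m}\|^2\le m\sum_{j=0}^{m-1}\ep_{N-j}\le C(\delta+\eta),
\]
where $X^{N-m}$ is placed on the last $N-m$ particles. Together with Lemma \ref{lemdress}(iii), this proves case (a).

For case (b), put $J=\prod_{j<k}f(x_j-x_k)$ and $\Psi_0'=J\phi^{\otimes N}$. By \eqref{eqf},
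\[
\int(1-J)|\phi^{\otimes N}|^2\le CN^2\|1-f\|_{L^1}\le C\eta^2 .
\]
Hence $\|\Psi'_0-\phi^{\otimes N}\|^2\le C\eta^2$, and the quantity $\alpha$ of $\Psi'_0$ is at most $C\eta^2$. To bound its energy, use $|\nabla_xJ|\le\sum_k|\nabla f_k|$ and $J\le f_k$. The mixed terms are $O(N\|\nabla f\|_{L^1})=O(\ell)$. Young's convolution inequality for the diagonal terms gives
\[
\frac1Nq_N(\Psi_0')=Q(\Psi'_0)\le\|\nabla\phi\|^2+C\ell
+N\int|\phi|^4\int\bigl(|\nabla f|^2+\tfrac12V_Nf^2\bigr)\le\EC_0+C\eta .
\]
So case (a) applies to $\Psi'_0$ with $\delta\le C\eta$. Now \eqref{eqiso} proves case (b). \qed

\section{Well-posedness of the limiting equation}\label{secwp}

\begin{theorem}\label{thwp}
Let $\phi\in H^5$ with $\|\phi\|=1$, and let $T>0$. Equation \eqref{eqlim} has a unique adapted mild solution in $C([0,T];L^2(\Omega;H^5))$. It satisfies $\E\|\chi_t\|^2=1$ and
\[
\E\|\chi_t\|_{H^5}^2+\|\rho_t\|_{H^3}+\|\dot\rho_t\|_{H^3}\le C,
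\]
uniformly in the feedback law. For almost all $t$ and all bounded real functions $w$,
\begin{gather}
\int w\dot\rho=\E\bigl[2\im(\chi,wh\chi)+(\chi,\DC(w)\chi)\bigr],\label{eqrho}\\
\frac d{dt}\E(\chi,h\chi)=\E(\chi,(g\dot\rho+\DC(h))\chi),\qquad
\dot\EC_t=\E(\chi,\DC(h)\chi).\label{eqenergy}
\end{gather}
\end{theorem}

\begin{proof}
Let $\KC=L^2(\Omega;\kk)$ and view $\chi_t$ as an element of $H^5(\R^3;\KC)$. Then $\rho=|\chi|_\KC^2$, so the nonlinearity is the usual cubic one for $\KC$-valued functions. It is locally Lipschitz on this space. By the Gagliardo--Nirenberg inequalities,
\begin{equation}\label{eqtame}
\|\rho\chi\|_{H^s(\R^3;\KC)}\le C\|\rho\|_\infty\|\chi\|_{H^s(\R^3;\KC)},\qquad s=1,5 .
\end{equation}
The contraction principle and It\^o's isometry give a unique local solution. It continues as long as its $H^5(\R^3;\KC)$ norm stays bounded.

It\^o's formula gives $\E\|\chi_t\|^2=1$ and
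\[
\dot\rho(x)=\E\Bigl[2\re\bigl(\chi(x),((i\Delta+K)\chi)(x)\bigr)+\sum_c|(L_c\chi)(x)|^2\Bigr].
\]
This implies \eqref{eqrho} and $\|\rho\|_{H^3}+\|\dot\rho\|_{H^3}\le C\E\|\chi\|_{H^5}^2$. The first identity in \eqref{eqenergy} is again It\^o's formula. The second follows from $\EC_t=\E(\chi,h\chi)-\frac g2\int\rho^2$. Since $\|\DC(\rho)\|\le C\|\rho\|_{L^2}$, we get $\dot\EC_t\le C(1+\EC_t)$. Thus $\chi$ is bounded in $H^1(\R^3;\KC)$.

We now use the Strichartz estimate
$\|e^{it\Delta}\psi\|_{L^{8/3}_tL^4_x}\le C\|\psi\|_{L^2}$ in $\R^3$, see \cite{Caz}. It extends to Hilbert space valued $\psi$ by expansion in an orthonormal basis and Minkowski's inequality, because both exponents are at least $2$. For a time interval $\mathcal I$ of length at most $1$, let $Y$ be the norm of $\chi$ in $L^{8/3}(\mathcal I;W^{1,4}(\R^3;\KC))$. Sobolev's embedding gives
\[
\int_{\mathcal I}\|\rho\|_\infty\,dt\le C|\mathcal I|^{1/4}Y^2 .
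\]
Apply It\^o's isometry for each fixed $x$, and then Minkowski's inequality. This bounds the contribution of each stochastic convolution to $Y$ by
\[
C\Bigl(\int_{\mathcal I}\E\|L_c\chi_s\|_{H^1}^2ds\Bigr)^{1/2}\le C .
\]
The mild equation and \eqref{eqtame} with $s=1$ now give $Y\le C+C|\mathcal I|^{1/4}Y^2$. By continuity, $Y\le2C$ on all intervals of some fixed length. Hence $\int\|\rho\|_\infty dt\le C$ over the part of $[0,T]$ where the solution exists. Finally, \eqref{eqtame} with $s=5$ gives
\[
\frac d{dt}\E\|\chi\|_{H^5}^2\le C(1+\|\rho\|_\infty)\,\E\|\chi\|_{H^5}^2 .
\]
Gronwall's lemma yields the stated bound and global existence.
\end{proof}

\section{Conditional states and feedback control}\label{secfilter}

Suppose that only some of the channels are observed. This includes inefficient detectors, since a channel may be split into an observed and a lost part. Let $\YC^j_t$ be generated by the observed channels of particle $j$, and let $\YC_t$ be generated by all the $\YC^j_t$. Suppose also that $\kk=\kk_0\otimes\kk_1$, where $\kk_1$ is an auxiliary factor on which all operators act trivially. The exact filter $\Gamma_t$ and the one-particle filters $\gamma^j_t$ are obtained by normalising the traces of
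\[
\varsigma_t=\tr_{\kk_1^{\otimes N}}\E\bigl[\,|\Psi_t\rangle\langle\Psi_t|\;\big|\;\YC_t\bigr],\qquad
\varsigma^j_t=\tr_{\kk_1}\E\bigl[\,|\chi^j_t\rangle\langle\chi^j_t|\;\big|\;\YC^j_t\bigr].
\]
Where a trace vanishes, we take any fixed state. A superscript $(m)$ denotes the marginal of the first $m$ particles, and $\|\cdot\|_{\tr}$ is the trace norm.

\begin{theorem}\label{thfilter}
Under the assumptions of Theorem \ref{thmain},
\[
\sup_{t\le T}\E_{\P_N}\|\Gamma^{(m)}_t-\gamma^1_t\otimes\dots\otimes\gamma^m_t\|_{\tr}
\le C(\delta+N^{-1/4})^{1/2}.
\]
The same bound holds for the total variation distance between the law of $(M^1,\dots,M^m)$ on $[0,T]$ under $\P_N$ and the law of $m$ independent records, each with law $\|\chi_T\|^2\P$.
\end{theorem}

\begin{proof}
Let $\Phi=\chi^1_t\otimes\dots\otimes\chi^m_t\otimes G_t$. By \eqref{eqmain},
\[
\E\bigl\|\,|\Psi_t\rangle\langle\Psi_t|-|\Phi\rangle\langle\Phi|\,\bigr\|_{\tr}
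\le2(\E\|\Psi_t-\Phi\|^2)^{1/2}\le C(\delta+N^{-1/4})^{1/2}.
\]
Conditional expectations and partial traces do not increase the left side. By independence, they turn $|\Phi\rangle\langle\Phi|$ into a nonnegative random multiple $B$ of $\gamma=\gamma^1_t\otimes\dots\otimes\gamma^m_t$. Since $\tr\varsigma_t$ is the density of $\P_N$ on $\YC_t$,
\[
\E_{\P_N}\|\Gamma^{(m)}_t-\gamma\|_{\tr}
=\E\|\varsigma_t^{(m)}-(\tr\varsigma_t)\gamma\|_{\tr}\le2\E\|\varsigma_t^{(m)}-B\|_{\tr}.
\]
This proves the first claim. For the second, take the full trace at $t=T$ and condition on the first $m$ records. Then $|\Phi\rangle\langle\Phi|$ becomes $\E\|G_T\|^2\prod_j\|\chi^j_T\|^2$, and $\E\|G_T\|^2$ is within the same error of $1$.
\end{proof}

\emph{Mixed states.} Let $\gamma_0=\sum_i\pi_i|\phi_i\rangle\langle\phi_i|$ with $\sum_i\pi_i\|\phi_i\|^2_{H^5}<\infty$. Take $\phi=\sum_i\sqrt{\pi_i}\,\phi_i\otimes e_i$, where $(e_i)$ is an orthonormal basis of $\kk_1$. For integrable $V$, Theorem \ref{thfilter} then applies to the initial state $\gamma_0^{\otimes N}$ and gives the rate $N^{-1/8}$. If no channel is observed and the control is deterministic, it derives the Lindblad--GP equation
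\[
\dot\gamma=-i[-\Delta+u_t+8\pi a\rho_\gamma,\gamma]+\sum_c\bigl(L_c\gamma L_c^*-\tfrac12\{L_c^*L_c,\gamma\}\bigr),
\]
where $\rho_\gamma$ is the spatial density of $\gamma$.

\emph{Control.} Let $\mathcal C(t,v,\gamma)$ and $\mathcal C_T(\gamma)$ be bounded measurable costs that are uniformly Lipschitz in $\gamma$ for the trace norm. For a feedback law based on the observed channels, put
\[
\mathcal J_N(v)=\E_{\P_N}\Bigl[\int_0^T\mathcal C(t,v_t(M^1),\Gamma^{(1)}_t)\,dt+\mathcal C_T(\Gamma_T^{(1)})\Bigr].
\]
Let $\mathcal J(v)$ be the same expression with $\gamma^1_t$ in place of $\Gamma^{(1)}_t$ and $\|\chi^1_T\|^2\P$ in place of $\P_N$. The two claims of Theorem \ref{thfilter}, with $m=1$, give
\[
\sup_v|\mathcal J_N(v)-\mathcal J(v)|\le C(\delta+N^{-1/4})^{1/2}.
\]
So the optimal values over these laws converge when $\delta\to0$. A law that is optimal for the limiting equation is nearly optimal, within this class, for the gas.

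\begin{remark}
We do not expect the rate to be optimal. The proof uses the fact that all particles apply the same law to their own records. It does not cover feedback computed from the exact marginal $\Gamma^{(1)}_t$, as in \cite{KolLLN}, or the deviation of a single player in a game.
\end{remark}

\appendix

\section*{Appendix A: the scattering estimate}
\setcounter{section}{1}\setcounter{equation}{0}

Here we prove \eqref{eqf} and Lemma \ref{lemscat}.

The measure $\Delta f_0$ is nonnegative and radial, with mass $4\pi a$. Newton's theorem gives $1-f_0\le a/|x|$ and $|\nabla f_0|\le\min(a/|x|^2,(1-f_0)/|x|)$. Thus $f=1$ for $|x|\ge\ell$, and
\begin{equation}\label{eqfpoint}
0\le1-f\le\frac C{N|x|},\qquad|\nabla f|\le C\min\Bigl(\frac1{|x|},\frac1{N|x|^2}\Bigr).
\end{equation}
This implies the first two lines of \eqref{eqf}. For large $N$, the cutoff acts only where $f_0(Nx)=1-a/(N|x|)$. The Euler--Lagrange equation for $f_0$ therefore gives
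\begin{equation}\label{eqEL}
\int\bigl(\nabla f\cdot\nabla\psi+\tfrac12V_Nf\psi\bigr)=\frac g{2N}\int U\psi
\end{equation}
for all $\psi\in H^1$ with $\int V_N|\psi|^2<\infty$. Take $\psi$ equal to $f$ on the ball $|x|\le\ell$. Since $1-f\le C\eta$ on the support of $U$, we obtain the last line of \eqref{eqf}.

Write
\[
F^{(k)}=\prod_{l\ne1,k}f_l,\qquad\tau_k=|\nabla f_k|^2+V_kf_k^2,\qquad\Phi^*(y)=\|\Phi(\cdot,y)\|_{H^3}.
\]
Then $\int\tau_k\,dx\le C/N$ and $|\Phi|+|\nabla_x\Phi|\le C\Phi^*$. Let $b_k(y)$ be the number of indices $l\ne1,k$ with $|x_l-x_k|\le2\ell$. On the set $|x-x_k|\le\ell$ we have
\[
1-F^{(k)}\le\1_{b_k\ge1},\qquad d_k\le1+b_k,
\]
and at most $1+b_k$ of the points $x_l$, $l\ge2$, lie within distance $\ell$ of $x$. The last fact gives
\begin{equation}\label{eqCS}
\Bigl(\sum_k|\nabla f_k|\Bigr)^2\le\sum_k(1+b_k)|\nabla f_k|^2,
\end{equation}
and the same holds with both sums restricted to $b_k\ge1$. By Hardy's inequality, $\1_{|x_l-x_k|\le2\ell}\le16\ell^2(-\Delta_l)$. Hence
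\begin{equation}\label{eqcluster}
\sum_k\int b_k\tau_k|\Phi|^2\le\frac CN\sum_k\int b_k(\Phi^*)^2dy\le CN\ell^2\|\Phi\|_\sharp^2=C\eta^2\|\Phi\|_\sharp^2 .
\end{equation}

\emph{Proof of (i).} The bound $Q(F\Phi)\le C\|\Phi\|_\sharp^2$ follows from $F\le f_k$, \eqref{eqCS} and \eqref{eqcluster}. For the other terms of $\|F\Phi\|_\flat$, use
\[
|\nabla_k(F\Phi)|\le|\nabla_k\Phi|+|\nabla f_k||\Phi|,\qquad\sum_k\int\tau_k|\Phi|^2\le C\|\Phi\|_\sharp^2,
\]
together with
\[
\sum_k\int_{|x-x_k|\le\ell}|\nabla_k\Phi|^2\le CN\ell^3\|\Phi\|_\sharp^2 .
\]
By \eqref{eqfpoint} and Hardy's inequality, $\|\nabla f_k\Psi\|\le C\|\nabla_x\Psi\|$. Hence $q'(F\Psi)\le CN\|\Psi\|_\flat^2$. Operators acting on the first particle commute with $\nabla_k$ and with the potentials in $q'$. This gives the remaining claims.

\emph{Proof of (ii).} Introduce
\begin{align*}
A_k&=(\nabla_x\Psi,F^{(k)}\nabla f_k\,\Phi)+\tfrac12(\Psi,F^{(k)}V_kf_k\Phi),\\
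B_k&=-(\nabla_k\Psi,F^{(k)}\nabla f_k\,\Phi)+\tfrac12(\Psi,F^{(k)}V_kf_k\Phi).
\end{align*}
The product rule gives the exact identities
\begin{align*}
Q(\Psi,F\Phi)&=(\nabla_x\Psi,F\nabla_x\Phi)+\sum_kA_k,\\
q(\Psi,F\Phi)-q'(F\Psi,\Phi)&=Q(\Psi,F\Phi)+\sum_kB_k+\sum_k(\Psi,F^{(k)}\nabla f_k\cdot\nabla_k\Phi).
\end{align*}
By \eqref{eqF}, $(\nabla_x\Psi,F\nabla_x\Phi)$ differs from $(\Psi,-\Delta\Phi)$ by at most $C\ell\|\Psi\|_\flat\|\Phi\|_\sharp$. Next use H\"older's inequality in $x$, with $\Psi\in L^6$ and $\nabla f\in L^{6/5}$. By \eqref{eqf},
\begin{equation}\label{eqlower}
\sum_k\int|\Psi||\nabla f_k|\bigl(|\nabla_x\Phi|+|\nabla_k\Phi|\bigr)\le C\ell^{1/2}\|\Psi\|_\flat\|\Phi\|_\sharp .
\end{equation}
This disposes of the last sum in the second identity.

Now replace $F^{(k)}$ by $1$ in $A_k$ and $B_k$, and call the results $A_k^0$ and $B_k^0$. The total error is at most
\[
\sum_k\int\1_{b_k\ge1}\bigl(|\nabla_x\Psi||\nabla f_k|+|\nabla_k\Psi||\nabla f_k|+V_kf_k|\Psi|\bigr)|\Phi| .
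\]
Apply the Cauchy--Schwarz inequality, using \eqref{eqCS} for the first term and the weights $d_k$ for the second. By \eqref{eqcluster}, the error is at most
\[
C\|\Psi\|_\flat\Bigl(\sum_k\int b_k\tau_k|\Phi|^2\Bigr)^{1/2}\le C\eta\|\Psi\|_\flat\|\Phi\|_\sharp .
\]

Finally, apply \eqref{eqEL} to the pointwise scalar product of $\Psi$ and $\Phi$, once in the variable $x$ and once in the variable $x_k$:
\begin{align*}
A_k^0&=\frac g{2N}(\Psi,U_k\Phi)-(\Psi,\nabla f_k\cdot\nabla_x\Phi),\\
B_k^0&=\frac g{2N}(\Psi,U_k\Phi)+(\Psi,\nabla f_k\cdot\nabla_k\Phi).
\end{align*}
This is legitimate for smooth, compactly supported $\Phi$. It extends to our $\Phi$ because every term is continuous in the norm of $H^1(dy;H^3(dx))$. Summing over $k$ and using \eqref{eqlower} proves \eqref{eqscat1} and \eqref{eqscat2}.

\emph{Proof of (iii).} On the support of $U_k$ we have $1-F\le C\eta+b_k$. With \eqref{eqF}, this gives
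\[
\int(1-F)(1+|\mu|)\,dx\le C\eta+\frac CN\sum_kb_k .
\]
The claim follows from the Cauchy--Schwarz inequality and the second inequality in \eqref{eqcluster}. \qed

\section*{Appendix B: energy of the dressed evolution}
\setcounter{section}{2}\setcounter{equation}{0}

Here we prove Lemma \ref{lemdress}. Exchangeability follows from uniqueness. The group $e^{-itH_n}$ preserves $q$. It\^o's formula in $\QC_n$, in the interaction picture, therefore gives
\begin{equation}\label{eqB1}
\frac d{dt}\E Q(X)=\E\Bigl[2\re q(X,\tilde KX)+\sum_cq(\tilde L_cX)\Bigr].
\end{equation}
Put $\Phi_0=S_0FX$, $\Phi_c=S_cFX$ and $h_\mu=-\Delta+g\mu$. Then $\tilde KX=o_0X+F\Phi_0$ and $\tilde L_cX=o_cX+F\Phi_c$. In the following calculation, all errors are bounded by $C\eta\|X\|_\flat^2$.

Local operators commute with the potentials and with the derivatives in $y$. By the local part of \eqref{eqKL}, the terms in the bracket of \eqref{eqB1} that contain no $\Phi$ add up to
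\begin{equation}\label{eqB2}
\Bigl(X,\bigl(o_0^*h_\mu+h_\mu o_0+\sum_co_c^*h_\mu o_c\bigr)X\Bigr).
\end{equation}
To the other terms we apply \eqref{eqscat2}, with $\Psi$ equal to $X$, $o_cX$ or $F\Phi_c$. Up to an allowed error, they equal the real part of the sum of
\begin{equation}\label{eqB3}
2q'(FX,\Phi_0)+\sum_c\bigl[2q'(o_cFX,\Phi_c)+q'(F^2\Phi_c,\Phi_c)\bigr]
\end{equation}
and
\begin{equation}\label{eqB4}
2(X,h_\mu\Phi_0)+\sum_c\bigl[2(o_cX,h_\mu\Phi_c)+(F\Phi_c,h_\mu\Phi_c)\bigr].
\end{equation}

If $F^2$ is replaced by $1$ in \eqref{eqB3}, its real part vanishes. This follows from the smoothing part of \eqref{eqKL}, applied to the vector $FX$, since operators on the first particle commute with $q'$. The cost of the replacement is
\[
|q'((1-F^2)\Phi_c,\Phi_c)|
\le CN\bigl(\sup_y\|1-F\|_{L^1(dx)}+\|\nabla f\|_{L^1}\bigr)\|\Phi_c\|_\sharp^2\le C\eta\|X\|_\flat^2 .
\]

In \eqref{eqB4}, the explicit factor $F$ can be dropped by \eqref{eqF} and Lemma \ref{lemscat}(iii). We may also replace each $SFX$ by $SX$. Indeed, for fixed $y$,
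\[
\|S(1-F)X\|_{H^5}\le C\|(1-F)X\|_{L^1(dx)}\le C\ell\|X(\cdot,y)\|,\qquad\|\mu\|_{-1}\le C\ell^{-1/2},
\]
so \eqref{eqprod} bounds the error by $C\ell^{1/2}\|X\|_\flat^2$. After these changes, \eqref{eqB2} and the real part of \eqref{eqB4} add up to $(X,\DC(h_\mu)X)$. Writing $e=\E Q(X)$ and using \eqref{eqexch}, we have proved
\begin{equation}\label{eqB5}
\dot e=\langle X,\DC(-\Delta+g\mu)X\rangle+O(\eta(1+e)).
\end{equation}

The kernel of $(1-\Delta)^{-1}$ is at most $1/(4\pi|x|)$. Newton's theorem for the radial function $|U|$ thus gives
\[
\|\mu\|_{-1}^2\le C\eta+\frac C{N^2}\sum_{2\le k<l\le n}\frac1{|x_k-x_l|}.
\]
By Hardy's inequality, $\E\int\|\mu\|_{-1}^2|X|^2\le C(1+e)$. With \eqref{eqprod} and \eqref{eqB5}, this yields $\dot e\le C(1+e)$. Gronwall's lemma proves (i), and then \eqref{eqB5} proves (ii).

It remains to prove (iii). If all operators are local, then $\Psi=X$. Otherwise $V\in L^1$ by \eqref{eqhyp}. Since $N\|V_N\|_{L^1}=\|V\|_{L^1}$, a smoothing operator satisfies
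\[
\sum_k\int V_k|S\Psi|^2\le C\|V\|_{L^1}\|\Psi\|^2 .
\]
So the undressed operators are also bounded on $\QC_N$. In the analogue of \eqref{eqB1} for $\Psi$, the terms with $q'$ cancel exactly, and
\[
\frac d{dt}\E Q(\Psi)=\Bigl\langle\Psi,\DC\Bigl(-\Delta+\sum_kV_k\Bigr)\Psi\Bigr\rangle\le C(1+\E Q(\Psi)).
\]
Hence $\E\|\nabla_x\Psi\|^2\le C$. The two evolutions have the same Hamiltonian and the same records. By \eqref{eqKL} and symmetry,
\[
\frac d{dt}\langle\Psi,X\rangle
=N\Bigl[\langle\Psi,(\tilde K-K)X\rangle+\sum_c\langle L_c\Psi,(\tilde L_c-L_c)X\rangle\Bigr].
\]
We have $\tilde O-O=(F-1)SF+S(F-1)$. In each of these two terms, $1-F$ is paired with one function in $L^6(dx)$ and one in $L^\infty(dx)$. By \eqref{eqF} with $p=6/5$, for fixed $y$,
\[
|(\psi,(\tilde O-O)\psi')|\le C\ell^{5/3}\|\psi\|_{H^1}\|\psi'\|_{H^1}.
\]
Therefore $\frac d{dt}\langle\Psi,X\rangle=O(N\ell^{5/3})=O(\eta)$. Since $\E\|\Psi\|^2$ is constant and $\E\|X\|^2$ does not increase, we conclude that $\E\|\Psi_t-X_t\|^2\le C\eta$. \qed

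\end{document}
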